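\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{Exact entanglement transitions from dynamical compact dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The double quotient of global AdS$_4$ is a two-sided black hole with an expanding compact dimension, whose boundaries have been argued to disentangle at a critical time. We prove that their holographic entanglement entropy is instead constant and non-zero. We then find, at all times, the entropy of every union of parallel strips wrapping either compact dimension. The expansion transfers thermal entanglement from one circle to the other through first-order transitions. For expansion rate $\alpha$, facing halves of the expanding circle become correlated at $\tau_c=[\sinh^2(\pi\alpha/2)-1]^{-1/2}$, and this happens only above the critical rate $\alpha_c=(2/\pi)\log(1+\sqrt2)$.
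\end{abstract}

\section{Introduction}

The BTZ black hole is a quotient of three-dimensional Anti-de Sitter (AdS) space by a boost \cite{btz,btzlong}. Its two exteriors are dual to a pair of CFTs in the thermofield double state \cite{eternal}, and the entanglement between them can be followed exactly with the holographic entropy formula \cite{rt,hrt}. In particular, the mutual information of two intervals on opposite boundaries undergoes sharp transitions as their size and time are varied \cite{morrison,hm}.

The same quotient in $3+1$ dimensions gives a time-dependent black hole with one exterior \cite{abhp,holst,bgm}. Polonsky and Flournoy \cite{pf} took a further quotient by a second, commuting boost. This produces a circle which starts at zero size and expands at a rate $\alpha$. They argued that the two future boundaries begin in a thermofield double state and that each becomes pure at the time
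\begin{equation}
\label{pftime}
\tau_{PF}=\frac{1}{\sinh(\pi\alpha)}.
\end{equation}
To our knowledge, theirs is the only study of entanglement in this spacetime. It adapts the area formula for a flat strip in the Poincar\'e patch and does not solve for the extremal surfaces of the quotient.

In this paper we solve for those surfaces. We find that neither boundary ever becomes pure, so the transition at (\ref{pftime}) does not occur. The spacetime does have phase transitions, but they concern where the entanglement is stored. At early times, strips localized on the black hole circle have the entropies of a BTZ black hole. At late times, strips localized on the expanding circle have the entropies of a second BTZ black hole, with temperature $\alpha/2\pi$ and the same total entropy. We obtain the exact interpolation between these limits, the critical times, and a critical expansion rate.

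The local surfaces we need in AdS$_4$ are known from cusped Wilson loops. They were found for Euclidean cusps in \cite{dgo}, applied to entanglement across corners in \cite{hirata}, and continued to Lorentzian cusps by Kruczenski \cite{kruczenski}. Recent general results on cusps appear in \cite{cuomo,lanzetta}. What we add is the classification of the surfaces in the quotient, a proof of the inequalities that decide which of them dominates, and the resulting phase structure.

We first put the double quotient in coordinates adapted to both boosts and compute the entropy of a full boundary. Next we study extremal surfaces in the single quotient and determine how the second quotient acts on them. We then derive the transitions and their dependence on the expansion rate. Finally, we extend the calculation to higher dimensions and give our conclusions.

\section{Double Quotient of Global AdS$_4$}

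We set the AdS radius $l$ to one and restore it in the entropies. AdS$_4$ is then the surface
\begin{equation}
-T_1^2-T_2^2+X_1^2+X_2^2+X_3^2=-1
\end{equation}
in $\mathbb{R}^{2,3}$. The two quotients of \cite{pf} are generated by
\begin{equation}
\xi=X_1\partial_{T_1}+T_1\partial_{X_1}\quad,\quad \xi'=X_3\partial_{T_2}+T_2\partial_{X_3}.
\end{equation}
Both are spacelike in the region $T_1>|X_1|$, $T_2>|X_3|$. We call the quotient of this region $M$. It contains the two future exteriors of \cite{pf}. The two past exteriors lie in a time-reversed copy, which meets $M$ only at a singularity.

We cover the whole region with the coordinates
\begin{align}
T_1\pm X_1=u\,e^{\pm\varphi}\quad,\quad T_2\pm X_3&=v\,e^{\pm\vartheta}\quad,\quad X_2=\sinh\rho,\nonumber\\
u=\cosh\rho\,\cos t\quad&,\quad v=\cosh\rho\,\sin t,
\end{align}
where $\rho\in\mathbb{R}$ and $0<t<\pi/2$. The metric becomes
\begin{equation}
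\label{metric}
ds^2=d\rho^2+\cosh^2\rho\left(-dt^2+\cos^2t\,d\varphi^2+\sin^2t\,d\vartheta^2\right),
\end{equation}
with $\xi=\partial_\varphi$ and $\xi'=\partial_\vartheta$. The quotients give $\varphi$ and $\vartheta$ the periods
\begin{equation}
a=\frac{2\pi r_+}{l}\quad,\quad b=2\pi\alpha
\end{equation}
respectively. The $\vartheta$ circle is created at $t=0$, the black hole singularity is at $t=\pi/2$, and the event horizon is at $u=1$. There are two boundaries, $L$ and $R$, at $\rho\to-\infty$ and $\rho\to+\infty$.

The coordinates $(\tau,y_1,\phi,\theta)$ of \cite{pf} are related to ours by
\begin{equation}
u=\frac{1-\tau^2+y_1^2}{1+\tau^2-y_1^2}\quad,\quad v=\frac{2\tau}{1+\tau^2-y_1^2}\quad,\quad \varphi=\frac{r_+}{l}\phi\quad,\quad\vartheta=\alpha\theta.
\end{equation}
On the boundary $y_1^2=1+\tau^2$, so their boundary time is $\tau=\tan t$. We use this time throughout. Dividing (\ref{metric}) by $u^2$ gives the boundary metric
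\begin{equation}
d\sigma^2=-\frac{d\tau^2}{1+\tau^2}+\tau^2d\vartheta^2+d\varphi^2.
\end{equation}
We will also use the fact that (\ref{metric}) is unchanged when we send $t\to\pi/2-t$ and exchange the circles. On the boundary this duality acts as
\begin{equation}
\label{duality}
\tau\to1/\tau\quad,\quad\varphi\leftrightarrow\vartheta\quad,\quad a\leftrightarrow b.
\end{equation}

\section{Entropy of a Full Boundary}
\label{fullsec}

Since $M$ is time-dependent, we use the covariant prescription of Hubeny, Rangamani and Takayanagi (HRT) \cite{hrt}. To leading order in Newton's constant $G$, the entropy of a boundary region $A$ is
\begin{equation}
S(A)=\frac{\mathrm{Area}(\gamma)}{4G},
\end{equation}
where $\gamma$ has the least area among smooth spacelike extremal surfaces which end on $\partial A$ and are homologous to $A$ (mod 2). The surfaces are compact once $\partial A$ is added, so they cannot end on a singularity.

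In Wall's maximin formulation \cite{wall}, $\gamma$ minimizes area within a Cauchy slice. We take the local form of this property as part of the prescription and require $\gamma$ to be \emph{stable}. By this we mean that it has a smooth unit spacelike normal $\nu$, regular at the conformal boundary, such that the second variation of area along $f\nu$ is non-negative for all compactly supported $f$. Stability is needed only in Section \ref{actionsec}, to prove a symmetry that is usually imposed as an ansatz.

A surface in AdS$_4$ is extremal exactly when every embedding coordinate $X$ satisfies
\begin{equation}
\label{lap}
\nabla^2X=2X,
\end{equation}
where $\nabla^2$ is the Laplacian of the induced metric. If $A$ is a full boundary, then $\partial A$ is empty and $\gamma$ is closed. The coordinate $X_2$ is single-valued on $M$, so we may multiply its equation by $X_2$ and integrate by parts:
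\begin{equation}
\int_\gamma\left(|\nabla X_2|^2+2X_2^2\right)=0.
\end{equation}
Hence $\gamma$ lies at $\rho=0$. Applying (\ref{lap}) locally to $ve^{\pm\vartheta}$ gives
\begin{equation}
\label{lapv}
\nabla^2v=v\left(2-|\nabla\vartheta|^2\right).
\end{equation}
At a critical point of $v=\sin t$ on $\gamma$, the tangent plane is spanned by $\partial_\varphi$ and $\partial_\vartheta$, so $|\nabla\vartheta|^2=1/v^2$. It follows that $v^2\le1/2$ at the maximum of $v$ and $v^2\ge1/2$ at its minimum. The only possibility is the flat torus
\begin{equation}
\gamma_0:\quad\rho=0\quad,\quad t=\pi/4.
\end{equation}
On it $\nabla^2=2(\partial_\varphi^2+\partial_\vartheta^2)$, so (\ref{lap}) does hold. This torus is the quotient of the light-like cusp surface of \cite{kruczenski,am}.

The maximin construction selects the same surface. On the slice $t=\pi/4$, projecting to $\rho=0$ cannot increase area, so $\gamma_0$ is minimal there and is stable. Any other Cauchy slice meets $\rho=0$ in a graph $t(\varphi,\vartheta)$, whose area is at most $\int\sin t\cos t\,d\varphi\,d\vartheta\le ab/2$. This bound is the area of $\gamma_0$.

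We have shown, with no assumption of symmetry, that $\gamma_0$ is the only closed extremal surface in $M$. Therefore, at every time,
\begin{equation}
\label{s0}
S(L)=S(R)=S_0\equiv\frac{ab\,l^2}{8G}=\frac{\pi^2\alpha\,r_+l}{2G}.
\end{equation}
A constant entropy is also what unitarity requires of two CFTs which do not interact.

This contradicts the purification found in \cite{pf}. There, a length and width computed from the corners of a boundary region are inserted into the area formula for a long flat Poincar\'e strip. One term of the result diverges at (\ref{pftime}) and is balanced against the cutoff term. However, the region is not a flat strip in Poincar\'e coordinates, and the full boundary has no edge on which to anchor a surface. We will see the geometric meaning of (\ref{pftime}) in Section \ref{actionsec}.

\section{Extremal Surfaces in the Single Quotient}
\label{singlesec}

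To locate the entanglement, we need surfaces which end on $\varphi$ circles in the boundary. We first undo the $\vartheta$ identification and work in the full single quotient. We collect the remaining embedding coordinates into a vector $Y=(T_2,X_3,X_2)\in\mathbb{R}^{1,2}$, so that
\begin{equation}
ds^2=dY\cdot dY-du^2+u^2d\varphi^2\quad,\quad u^2=1+Y\cdot Y.
\end{equation}
This metric has an $SO(1,2)$ symmetry. A boundary circle is labeled by the unit spacelike vector $n=\lim Y/u$, which is a point of dS$_2$. Two spacelike separated circles have the invariant $x>0$ defined by
\begin{equation}
\label{xdef}
x^2=\frac{1-n_+\cdot n_-}{2}.
\end{equation}
We will show that exactly one $\varphi$-invariant extremal surface joins them, and find how its area depends on $x$.

An invariant surface is a curve $Y(r)$, which we parametrize by proper length $r$, with a dot for $d/dr$. Its area is $a\int u^p\,dr$ with $p=1$. We keep the integer $p\geq1$ general, since this costs nothing and will be used in Section \ref{highersec}. The equations (\ref{lap}) become
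\begin{equation}
\label{eom}
\mathcal{D}Y=(p+1)Y\quad,\quad\mathcal{D}u+\frac{p}{u}=(p+1)u\quad,\quad\mathcal{D}\equiv u^{-p}\partial_r\,u^p\,\partial_r.
\end{equation}
The second has the first integral
\begin{equation}
\label{first}
u^{2p}\dot u^2=W(u)-J\quad,\quad W(u)=u^{2p}(u^2-1).
\end{equation}
For $u>0$, the function $W$ has a single critical point. It is a minimum, at $u^2=p/(p+1)$, where
\begin{equation}
W=-\mu^2\quad,\quad\mu^2=\frac{p^p}{(p+1)^{p+1}}.
\end{equation}
For AdS$_4$, $\mu=1/2$. On a curve with both ends at the boundary, $u$ has a minimum $u_0$, which we place at $r=0$. There $W(u_0)=J$ and $W'(u_0)\geq0$, and equality would force $u$ to be constant. Thus $u_0$ is in one-to-one correspondence with $J\in(-\mu^2,\infty)$. The function $u(r)$ is even, increases for $r>0$, and grows like $e^r$.

Let $y_e$ and $y_o$ be the even and odd solutions of $\mathcal{D}y=(p+1)y$, normalized by $y_e(0)=\dot y_o(0)=1$. Both are positive and increasing for $r>0$. The point $u=\infty$ is a regular singular point, where solutions behave as $u$ or $u^{-p-1}$. Writing $\bar y=\lim_{r\to\infty}y/u$, we see that $\bar y_e$ and $\bar y_o$ are positive, smooth functions of $J$. The curve is
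\begin{equation}
\label{curve}
Y=y_eY_0+y_oV_0\quad,\quad Y_0\cdot Y_0=u_0^2-1\quad,\quad V_0\cdot V_0=1\quad,\quad Y_0\cdot V_0=0,
\end{equation}
and any such $Y_0,V_0$ are valid initial data. Its endpoints are $n_\pm=\bar y_eY_0\pm\bar y_oV_0$, which gives
\begin{equation}
\label{xy}
x=\bar y_o\quad,\quad1-x^2=(u_0^2-1)\,\bar y_e^{\,2}.
\end{equation}

\medskip
We now compute the area. Define $Z=u^p\dot u$, so that $W=J+Z^2$, and
\begin{equation}
\Phi(W)=\frac{u^{2p}}{W'(u)}=\frac{u}{2\left[(p+1)u^2-p\right]},
\end{equation}
regarded as a function of $W>-\mu^2$. It is positive and strictly decreasing. The area integral from the turning point out to a given $u$ is
\begin{equation}
\label{len}
\mathcal{L}(u,J)=\int_0^ru^p\,dr=2\int_0^Z\Phi(J+\zeta^2)\,d\zeta,
\end{equation}
and its derivative at fixed $u$ is
\begin{equation}
\label{gdef}
g\equiv\partial_J\mathcal{L}=2\int_0^Z\Phi'(J+\zeta^2)\,d\zeta-\frac{\Phi(J+Z^2)}{Z}.
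\end{equation}
This is negative for $r>0$ and has a finite negative limit as $r\to\infty$. The divergent part of the area is therefore independent of $J$, and the finite part satisfies
\begin{equation}
\label{fdef}
F\equiv2\lim_{u\to\infty}\left[\mathcal{L}(u,J)-\mathcal{L}(u,0)\right]\quad,\quad\frac{dF}{dJ}=2g(\infty)<0.
\end{equation}

To relate $F$ to $x$, we move the two ends of the curve by $\delta Y=\omega_\pm Y$, with $\omega_\pm\in so(1,2)$. This is the general variation at fixed cutoff in $u$. Since the curve is extremal, the area integral changes only by the boundary terms $\pm u^p\dot Y\cdot\omega_\pm Y$. These are conserved along the curve, so we can evaluate them at $r=0$. Comparing with the variation of (\ref{xdef}), and writing $\omega=\omega_+-\omega_-$, we have
\begin{equation}
\delta F=u_0^p\,V_0\cdot\omega Y_0\quad,\quad\delta(x^2)=\bar y_e\bar y_o\,V_0\cdot\omega Y_0.
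\end{equation}
Hence
\begin{equation}
\label{firstvar}
d(x^2)=P\,dF\quad,\quad P\equiv\frac{\bar y_e\bar y_o}{u_0^p}>0.
\end{equation}
By (\ref{fdef}), $x$ decreases strictly with $J$, and $F$ is a strictly increasing function of $x$. We define its logarithmic slope $h=x\,dF/dx$. From (\ref{xy}) we have $JP^2=x^2(1-x^2)$, so
\begin{equation}
\label{hrel}
h=\frac{2x^2}{P}\quad,\quad\frac{1}{x^2}=1+\frac{4J}{h^2}.
\end{equation}

\medskip
Next we show that $h$ is monotonic. Differentiating the second relation in (\ref{hrel}) and using (\ref{firstvar}) gives
\begin{equation}
\label{hj}
\frac{2J}{h}\frac{dh}{dJ}=1-\frac{P_1}{P}\quad,\quad P_1\equiv-\frac{dF}{dJ}.
\end{equation}
To compare $P_1$ with $P$, we express it through a second linear equation. Differentiating the equation for $u$ in (\ref{eom}) and using (\ref{first}) shows that $z=\dot u$ solves
\begin{equation}
\label{jacobi}
\mathcal{D}z=(p+1)\left(1-\frac{pJ}{u^{2p+2}}\right)z.
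\end{equation}
From (\ref{gdef}) we find $\dot g=1/(2u^p\dot u^2)$, so by reduction of order $g\dot u$ is a second solution. It is smooth and even in $r$. The solutions normalized like $y_e$ and $y_o$ are therefore
\begin{equation}
z_e=-\frac{u_0^p}{\Phi(J)}\,g\,\dot u\quad,\quad z_o=2\Phi(J)\,\dot u.
\end{equation}
Both are positive for $r>0$. Since $\dot u/u\to1$, they obey
\begin{equation}
\label{p1}
\frac{\bar z_e\bar z_o}{u_0^p}=-2g(\infty)=P_1.
\end{equation}
For either pair $(y,z)=(y_e,z_e)$ or $(y_o,z_o)$, the two linear equations imply
\begin{equation}
u^p\left(z\dot y-y\dot z\right)=p(p+1)J\int_0^r\frac{yz}{u^{p+2}}\,dr.
\end{equation}
The ratio $y/z$ starts at one, and so increases strictly if $J>0$ and decreases strictly if $J<0$. By (\ref{firstvar}) and (\ref{p1}), $P-P_1$ has the sign of $J$. Then (\ref{hj}) gives $dh/dJ>0$ for all $J\ne0$, and $h$ is a strictly decreasing function of $x$.

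It remains to find the ranges of $x$ and $h$. As $J\to-\mu^2$, the integral (\ref{len}) diverges logarithmically at $\zeta=0$, because $\Phi\propto(W+\mu^2)^{-1/2}$ near the minimum of $W$. Thus $F\to\infty$. Since $dF=h\,d\log x$ and $h$ is decreasing in this limit, we must have $x\to\infty$. Equation (\ref{hrel}) then gives $h\to2\mu$.

For $J>0$, the curve lies in a spacelike plane of $\mathbb{R}^{1,2}$ and has conserved angular momentum $u_0^p\sqrt{u_0^2-1}=\sqrt J$. It subtends an angle $\Omega$, with $x=\sin(\Omega/2)$ and
\begin{equation}
\frac{\Omega}{2}=\int_{u_0}^\infty\frac{\sqrt J\,du}{(u^2-1)\sqrt{W-J}}\simeq\frac{1}{u_0}\int_1^\infty\frac{dU}{U^2\sqrt{U^{2p+2}-1}}\qquad(J\to\infty).
\end{equation}
In this limit $x\to0$, while $h\simeq2x\sqrt J\propto u_0^p$ diverges.

Every $x>0$ therefore corresponds to exactly one $J$. Given the endpoints, the vectors in (\ref{curve}) must be $Y_0=(n_++n_-)/2\bar y_e$ and $V_0=(n_+-n_-)/2x$, and by (\ref{xy}) these satisfy the constraints. This proves that the invariant surface exists and is unique. Its area is governed by the properties
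\begin{equation}
\label{hmono}
h(x)=xF'(x)\ \text{ decreases strictly from }\infty\text{ to }2\mu\ \text{ on }\ 0<x<\infty,
\end{equation}
and, using $J>-\mu^2$ in (\ref{hrel}),
\begin{equation}
\label{hbound}
2\mu<h(x)<\frac{2\mu\,x}{\sqrt{x^2-1}}\qquad(x>1).
\end{equation}
Integrating (\ref{hbound}) gives, for some constant $F_\infty$,
\begin{equation}
\label{flarge}
F(x)=2\mu\log x+F_\infty+O(x^{-2}).
\end{equation}

We now return to $p=1$. With a cutoff at $u=1/\epsilon$, the surface is an annulus of area $a\,[2/\epsilon+F(x)]$. The substitution $k^2=u^2-u_0^2$ gives
\begin{equation}
F=\int_{-\infty}^\infty\left(\sqrt{\frac{k^2+u_0^2}{k^2+2u_0^2-1}}-1\right)dk.
\end{equation}
This agrees with the Euclidean cusp of \cite{dgo} for $x<1$, and with the Lorentzian cusp of \cite{kruczenski} for $x>1$, where the leading term of (\ref{flarge}) was also obtained. Up to normalization, $h$ is the entropic $c$-function \cite{ch} of the boundary theory reduced to dS$_2$. For intervals within a static patch, $x\le1$, such a function is known to be non-increasing by strong subadditivity \cite{abate}. The argument above gives strict monotonicity and includes the super-horizon range $x>1$, which is where the main transition takes place.

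\section{Action of Second Quotient on the Extremal Surfaces}
\label{actionsec}

By a \emph{$\vartheta$-strip} we mean an interval in $\vartheta$, on a spacelike slice of one boundary, times the full $\varphi$ circle. Let $A$ be a finite union of such strips. We first show that every stable extremal surface ending on $\partial A$ is $\varphi$-invariant. The idea that stability enforces symmetry is familiar for marginally trapped surfaces (see \cite{booth}), and a version for HRT surfaces under a genericity assumption is given in \cite{ggh}. Here we can argue directly.

Closed components were classified in Section \ref{fullsec}, so let $\gamma$ be a connected component which reaches the boundary. Let $\nu_0$ be the unit timelike normal orthogonal to $\nu$, and let $\varpi$ be the connection form of this normal frame. We write $K_V$ for the extrinsic curvature along a normal vector $V$. The second variation of area in AdS$_4$ is the quadratic form
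\begin{equation}
Q(V)=\int_\gamma\left(\nabla^\perp V\cdot\nabla^\perp V+2\,V\cdot V-|K_V|^2\right).
\end{equation}
Along the two normal directions it reduces to
\begin{align}
Q(f\nu)&=\int_\gamma\left[|\nabla f|^2+\left(2-|\varpi|^2-|K_\nu|^2\right)f^2\right]\equiv q(f),\label{qf}\\
Q(f\nu_0)&=-q(f)-\int_\gamma\left(|K_\nu|^2+|K_{\nu_0}|^2\right)f^2,
\end{align}
and stability says that $q\ge0$.

Since $\xi$ is a Killing vector, its normal part $\xi^\perp=f_1\nu+f_0\nu_0$ is a Jacobi field. In the near-boundary expansion of an extremal surface, the terms below order $u^{-3}$ are fixed locally by the boundary curve \cite{gw}. They are therefore $\varphi$-invariant, which gives $f_0,f_1=O(u^{-2})$. This decay lets us use $f_0$ and $f_1$ as test functions and integrate by parts. Pairing the Jacobi equation with $f_1\nu-f_0\nu_0$, the cross terms cancel and we obtain
\begin{equation}
0=Q(f_1\nu)-Q(f_0\nu_0)=q(f_1)+q(f_0)+\int_\gamma\left(|K_\nu|^2+|K_{\nu_0}|^2\right)f_0^2.
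\end{equation}
All three terms must vanish. A non-zero function with $q(f)=0$ is a ground state of (\ref{qf}) and has no zeros. Thus each of $f_0$ and $f_1$ vanishes either everywhere or nowhere.

Suppose $f_0$ vanishes nowhere. Then $\gamma$ is totally geodesic, so its lift lies in a three-dimensional linear subspace of $\mathbb{R}^{2,3}$. This subspace is spanned by any one boundary curve of the lift, and is therefore preserved by $\xi$. But then $\xi^\perp=0$, a contradiction. Hence $f_0=0$.

Now suppose $f_1$ vanishes nowhere. Then at each point $\xi$ and the tangent plane of $\gamma$ span a spacelike three-plane, so no non-zero combination of $\partial_t$ and $\partial_\varphi$ is tangent to $\gamma$. The projection of $\gamma$ to the $(\rho,\vartheta)$ cylinder is then a local diffeomorphism. It is also proper, so its image is open and closed and must be the whole cylinder. This is impossible, because at large $|\rho|$ the coordinate $\vartheta$ on $\gamma$ approaches one of finitely many values. We conclude that $\xi^\perp=0$.

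Each component of a candidate surface is therefore either $\gamma_0$ or the image of an annulus from Section \ref{singlesec}. Conversely, all of these annuli are allowed. They avoid the black hole singularity because $u^2>1/2$. They also avoid the region removed by the second quotient. Indeed, $T_2\pm X_3$ solve $\mathcal{D}y=2y$ and are positive near both ends, so by the maximum principle they are positive throughout.

The annuli are also stable. For $J\ne0$, the constant unit vector in $\mathbb{R}^{1,2}$ orthogonal to $Y_0$ and $V_0$ is a parallel normal with no extrinsic curvature, and $\varpi=0$ in the frame it defines. If $J<0$ this vector is spacelike, and we take it as $\nu$. If $J>0$ we take the other normal, for which the Gauss equation gives $|K_\nu|^2=2(\ddot u/u-1)=2J/u^4<2$. If $J=0$, the extrinsic curvature is a bounded multiple of the constant null (or zero) vector $Y_0$, and a constant boost of a parallel frame makes $|K_\nu|^2<2$. In each case (\ref{qf}) is non-negative.

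We can now write down the entropy. An edge of $A$ at $(\tau_i,\vartheta_i)$ lifts to the circles
\begin{equation}
n_i=\left(\tau_i\cosh\vartheta_i,\ \tau_i\sinh\vartheta_i,\ \sigma_i\sqrt{1+\tau_i^2}\right),
\end{equation}
where $\sigma_i=-1$ on $L$, $\sigma_i=+1$ on $R$, and $\vartheta_i$ is defined modulo $b$. An annulus which joins two edges with displacement $\Delta_{ij}\in\vartheta_i-\vartheta_j+b\,\mathbb{Z}$ has
\begin{equation}
\label{xij}
x_{ij}^2=\frac12\left[1+\tau_i\tau_j\cosh\Delta_{ij}-\sigma_i\sigma_j\sqrt{(1+\tau_i^2)(1+\tau_j^2)}\right].
\end{equation}
A candidate surface pairs the $N$ edges and assigns a displacement to each pair. Projected to the $\vartheta$ circle, the annuli and $A$ together form closed curves. Let $m\in\{0,1\}$ be their total winding number mod 2. The homology condition holds once $m$ copies of $\gamma_0$ are added. Therefore
\begin{equation}
\label{master}
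S(A)=\frac c3\left\{\frac N\epsilon+\min\left[\sum_{\rm pairs}F(x_{ij})+\frac{mb}{2}\right]\right\}\quad,\quad c\equiv\frac{3a\,l^2}{4G}=\frac{3\pi r_+l}{2G},
\end{equation}
where the minimum runs over pairings and displacements. It is attained because $F$ grows without bound. The formula also holds if $A$ includes a full boundary. The duality (\ref{duality}) gives the corresponding result for \emph{$\varphi$-strips}, which are intervals in $\varphi$ wrapping the $\vartheta$ circle.

When all edges are at the same time $\tau$, (\ref{xij}) simplifies to
\begin{equation}
\label{xequal}
x_{\rm same}=\tau\sinh\frac{|\Delta|}{2}\quad,\quad x_{\rm opp}=\sqrt{1+\tau^2\cosh^2\frac\Delta2}
\end{equation}
for edges on the same and on opposite boundaries. We can now interpret (\ref{pftime}). It is the time at which $x_{\rm same}=1$ for $\Delta=b$, which by (\ref{xy}) means $u_0=1$. In other words, an annulus winding once around the expanding circle first touches the event horizon at $\tau_{PF}$. Its area is smooth at that moment.

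\section{Entanglement of the Boundary CFTs}
\label{entsec}

We measure the correlation between two regions by the mutual information $I(A:B)=S(A)+S(B)-S(A\cup B)$, in which the cutoff cancels. As before, all statements are at order $1/G$. We abbreviate $s(w)=\sinh(w/2)$.

Take two facing $\vartheta$-strips, $A_L$ and $A_R$, which cover the same interval of width $w\le b/2$ on the two boundaries at time $\tau$. Every annulus joining the two edges of one strip has $|\Delta|\ge w$. Since $F$ is increasing, each strip has entropy $\frac c3[2/\epsilon+F(\tau s(w))]$.

For the union, either both annuli return to the boundary on which they start, or both cross to the other. By (\ref{xequal}), we have $x\ge\tau s(w)$ in the first case and $x\ge\sqrt{1+\tau^2}$ in the second. Both bounds are attained with $m=0$, so
\begin{equation}
\label{mi}
I(A_L:A_R)=\frac{2c}{3}\max\left\{0,\ F\big(\tau s(w)\big)-F\big(\sqrt{1+\tau^2}\big)\right\}.
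\end{equation}
Because $F$ is strictly increasing, the transition is found by equating its two arguments. The mutual information vanishes at all times if $s(w)\le1$. Otherwise it is non-zero exactly when
\begin{equation}
\label{tcw}
\tau>\tau_c(w)=\frac{1}{\sqrt{\sinh^2(w/2)-1}}.
\end{equation}
After this time, (\ref{hbound}) gives
\begin{equation}
\frac{3}{2c}\,\tau\frac{dI}{d\tau}=h\big(\tau s(w)\big)-\frac{\tau^2}{1+\tau^2}\,h\big(\sqrt{1+\tau^2}\big)>1-\frac{\tau}{\sqrt{1+\tau^2}}>0.
\end{equation}
The slope of $I$ therefore jumps at $\tau_c(w)$, making the transition first order. The mutual information then grows monotonically, and by (\ref{flarge}) it saturates at $\frac{2c}{3}\log\sinh(w/2)$.

The earliest transition occurs for half of the circle, $w=b/2=\pi\alpha$. This gives the critical time and critical expansion rate
\begin{equation}
\label{tc}
\tau_c=\frac{1}{\sqrt{\sinh^2(\pi\alpha/2)-1}}\quad,\quad\alpha>\alpha_c=\frac2\pi\log\left(1+\sqrt2\right).
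\end{equation}

No other placement of the strips does better. Consider one strip on each boundary, with any widths up to $b/2$, any offset, and any times $\tau_L$ and $\tau_R$. Let $\bar\tau=\sqrt{\tau_L\tau_R}$. By (\ref{xij}), every crossing annulus has $x^2\ge1+\bar\tau^2$. By (\ref{hmono}), $F$ is concave in $\log x$, so the two separate annuli contribute at most $2F(\bar\tau s(b/2))$. A non-zero mutual information thus requires both $\alpha>\alpha_c$ and $\bar\tau>\tau_c$. By monotonicity of mutual information, the same is true for regions of any shape inside these strips.

\medskip
There is a second transition, which occurs at every expansion rate. Let $A$ be a $\vartheta$-strip of width $w<b/2$ on $R$, and compare it with the whole of $L$. Adding $L$ to $A$ flips $m$ in (\ref{master}). The best candidates for $A\cup L$ are then the annulus of displacement $w$ together with $\gamma_0$, and the annulus of displacement $b-w$ alone. Therefore
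\begin{equation}
\label{mi2}
I(A:L)=\frac c3\max\left\{0,\ \frac b2-\int_{s(w)}^{s(b-w)}h(\tau s)\,\frac{ds}{s}\right\}.
\end{equation}
By (\ref{hmono}), the integral decreases strictly with $\tau$ from infinity to $\lambda b/2$, where
\begin{equation}
\lambda=\frac2b\log\frac{s(b-w)}{s(w)}.
\end{equation}
If $\lambda\ge1$, the mutual information is always zero. If $\lambda<1$, it turns on at a unique time $\tau_*$ and increases from then on. The condition $\lambda<1$ is equivalent to
\begin{equation}
\frac b2-\log\cosh\frac b2<w<\frac b2,
\end{equation}
and this range is never empty. Before $\tau_*$, the complement of $A$ in $R$ lies on an entanglement plateau in the sense of \cite{plateaux}. At $\tau_*$, the average of $h$ over the integration range in (\ref{mi2}) equals $1/\lambda$. If $x_\lambda$ is the unique solution of $h(x_\lambda)=1/\lambda$, it follows that
\begin{equation}
\label{tstar}
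\frac{x_\lambda}{s(b-w)}<\tau_*<\frac{x_\lambda}{s(w)}.
\end{equation}

\medskip
We next ask what these transitions lead to. For any fixed union of $\vartheta$-strips at time $\tau$, we insert (\ref{flarge}) and (\ref{xequal}) into (\ref{master}). The error is uniform in the displacements, and every candidate has $N/2$ annuli, so
\begin{equation}
\label{late}
S(A)=\frac{cN}{6}\left(\frac2\epsilon+\log\tau+F_\infty\right)+\frac c6\min\left[\sum_{\rm pairs}\ell_{ij}+mb\right]+O(\tau^{-2}),
\end{equation}
where
\begin{equation}
\ell_{\rm same}=2\log\sinh\frac{|\Delta|}{2}\quad,\quad\ell_{\rm opp}=2\log\cosh\frac\Delta2.
\end{equation}
The first term of (\ref{late}) is a fixed amount per edge and drops out of every mutual information. The $\ell_{ij}$ are the regularized lengths of geodesics in the metric $d\rho^2+\cosh^2\rho\,d\vartheta^2$, and $b$ is the length of its closed geodesic. This is the time-symmetric slice of a BTZ black hole. At late times, all $\vartheta$-strip entropies are therefore those of a two-dimensional holographic thermofield double. On the unit circle $\theta=\vartheta/\alpha$, its central charge and temperature are
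\begin{equation}
c=\frac{3\pi r_+l}{2G}\quad,\quad T=\frac{\alpha}{2\pi}.
\end{equation}
By (\ref{duality}), the $\varphi$-strip entropies at early times are those of another thermofield double, up to $O(\tau^2)$, with
\begin{equation}
\tilde c=\frac{3\pi\alpha\,l^2}{2G}\quad,\quad\tilde T=\frac{r_+}{2\pi l}.
\end{equation}
This confirms the early-time BTZ behavior proposed in \cite{pf} and fixes its central charge. As a check, the Cardy entropies of the two limits agree with each other and with (\ref{s0}):
\begin{equation}
\frac{2\pi^2}{3}\,c\,T=\frac{2\pi^2}{3}\,\tilde c\,\tilde T=S_0.
\end{equation}

The duality also shows which correlations are lost. Applying it to (\ref{mi}), the mutual information of facing halves of the $\varphi$ circle decreases monotonically and vanishes at
\begin{equation}
\label{tctilde}
\tilde\tau_c=\sqrt{\sinh^2\left(\frac{\pi r_+}{2l}\right)-1}.
\end{equation}
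If $r_+/l\le\alpha_c$, it is zero from the start. This is the analog of the transition of \cite{hm}, and it is independent of the expansion rate. Comparing (\ref{tc}) with (\ref{tctilde}), there is a period in which both pairs of halves are correlated if and only if
\begin{equation}
\frac{1}{\sinh^2(\pi\alpha/2)}+\frac{1}{\sinh^2(\pi r_+/2l)}<1.
\end{equation}

Finally, we read off how the transitions depend on $\alpha$. For slow expansion, facing halves of the $\vartheta$ circle never become correlated, but the transition (\ref{mi2}) still occurs. The two bounds in (\ref{tstar}) differ by a factor $e^{\pi\alpha\lambda}$, and $\sinh(\pi\alpha/2)$ lies between their denominators. At fixed $\lambda$, we obtain
\begin{equation}
\tau_*=\frac{2x_\lambda}{\pi\alpha}\left[1+O(\alpha)\right].
\end{equation}
This is the $1/\alpha$ scaling that \cite{pf} anticipated from the size of the circle. The transition (\ref{tc}) does not follow this scaling. It first appears at $\alpha_c$, where $\tau_c$ diverges as $(\alpha-\alpha_c)^{-1/2}$, and for rapid expansion it occurs exponentially early, at $\tau_c\simeq2e^{-\pi\alpha/2}$.

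\section{Double Quotient in Higher Dimensions}
\label{highersec}

The construction extends to AdS$_{p+3}$. We replace $(T_1,X_1)$ by $u$ times a point of the unit hyperboloid $H^p$, and take the quotient of $H^p$ to be a closed hyperbolic manifold $\Sigma_p$ of volume $\mathcal{V}$, in the manner of \cite{abhp}. The metric is
\begin{equation}
ds^2=d\rho^2+\cosh^2\rho\left(-dt^2+\cos^2t\,d\Sigma_p^2+\sin^2t\,d\vartheta^2\right).
\end{equation}
Extremal surfaces of codimension two now obey $\nabla^2X=(p+1)X$. The argument of Section \ref{fullsec} goes through with $2$ replaced by $p+1$ in (\ref{lapv}). The only closed extremal surface lies at $\rho=0$ and $v^2=1/(p+1)$, where $u^pv=\mu$. Each boundary therefore has the constant entropy
\begin{equation}
S_0=\frac{\mu\,\mathcal{V}\,b\,l^{p+1}}{4G}.
\end{equation}

For strips, our proof of symmetry does not extend, because $\Sigma_p$ has no Killing vectors when $p\ge2$. Here we adopt the usual ansatz that the surface wraps $\Sigma_p$ uniformly. The embedding coordinates of $H^p$ are eigenfunctions of its Laplacian with eigenvalue $p$, so the equations of motion are exactly (\ref{eom}), which we have analyzed for all $p$. The finite part of (\ref{master}) then holds after the replacements
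\begin{equation}
F\to\frac{F}{2\mu}\quad,\quad c\to\frac{3\mu\,\mathcal{V}\,l^{p+1}}{2G}.
\end{equation}
Our results for $\vartheta$-strips in Section \ref{entsec} used only (\ref{hmono})--(\ref{flarge}) and (\ref{xij}), so they all carry over. Within this ansatz, the critical time $\tau_c$, the critical rate $\alpha_c$ and the late-time temperature $\alpha/2\pi$ are the same in every dimension.

\section{Conclusions}

We have classified the HRT surfaces of the double quotient of AdS$_4$ for a full boundary and for all unions of parallel strips wrapping either circle. The two CFTs share the constant entropy $\pi^2\alpha r_+l/2G$ and never purify. Their thermal entanglement begins on the black hole circle and ends on the expanding circle, at a temperature set by the expansion rate. Facing halves of the first circle lose their mutual information at (\ref{tctilde}). Facing halves of the second acquire it at (\ref{tc}), provided that the expansion rate exceeds $\alpha_c$.

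These results hold at leading order in $1/G$ and take the quotient geometry as given. The thermal behavior we have established is that of strip entropies, and we have not computed the radiation of bulk fields. It would be interesting to know whether local probes see the same exchange between the circles, and how the state is prepared across the singularity at $\tau=0$.

\end{document}
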